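\documentclass[DIV=12]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,bm,stmaryrd,shuffle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bcol}{\mathbf{col}}
\newcommand{\ve}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\comaj}{comaj}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\ask}{ask}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Moving sentinels, Hadamard products, and coloured shuffle compatibility}
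\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Carnevale, Moustakas, and Rossmann
  which embeds the shuffle algebra of the coloured descent number, comajor
  index, and colour vector into a ring of power series under the Hadamard
  product. The proof is a single induction in which a letter placed in front
  of a permutation is allowed to vary. It uses no quasisymmetric functions,
  $P$-partitions, or summation formulae.
\end{abstract}

{\renewcommand{\thefootnote}{}%
\footnotetext{\textit{2020 Mathematics Subject Classification.} 05A05, 05A15, 11M41.}}

\section{Introduction}

\paragraph{Shuffles and descents.}
Stanley~\cite{Sta72} used $P$-partitions to determine the joint distribution of
the descent number and the major index over the shuffles of two permutations.
Bijective treatments followed; see \cite{Gou85,Sta99,BJS20,JZ22}.
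Gessel and Zhuang~\cite{GZ18} placed such results in a general theory of
\emph{shuffle-compatible} statistics. Using quasisymmetric functions, they
showed that shuffling corresponds to taking \emph{Hadamard products} of
rational functions which record descent numbers and comajor indices.

\paragraph{Colours and zeta functions.}
Building on \cite{GZ18} and on Moustakas's thesis~\cite{Mou21}, Carnevale,
Moustakas, and Rossmann~\cite[Thm~4.2]{CMR} extended this correspondence to
coloured permutations. Their motivation came from \emph{ask zeta functions}
\cite{Ros18}, for which direct sums of modules give rise to Hadamard products.

Their proof starts from the product rule for coloured quasisymmetric functions,
quoted from work of Hsiao and Petersen~\cite{HP10} on coloured $P$-partitions.
It identifies the algebra of these functions with a shuffle algebra,
establishes a criterion for passing to quotients, and evaluates a sequence of
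specialisations. If the algebraic language is removed, what remains is the
classical $P$-partition argument, the most direct previous route known to us.
That argument has two parts: a summation, which identifies the coefficients of
the rational functions with sums over constrained sequences of integers, and a
bijection, which merges two such sequences by sorting.

\paragraph{Main result.}
We give a proof of the full theorem (Theorem~\ref{thm:main}) which needs
neither part. We never compute a coefficient of the series being multiplied.
Beyond its being a bilinear product with identity $1/(1-t)$, all that we use
about the Hadamard product is the rule $(tA)*(tB)=t(A*B)$. No result from the
literature enters the proof.

\paragraph{A method.}
A coloured permutation may have a descent at position zero. As for signed
permutations (see e.g.\ \cite{Bre94}), this descent can be detected by a fixed
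letter, or \emph{sentinel}, in front of the permutation. We let the sentinel
move through the alphabet and follow the difference $E$ of the two sides of the
desired product formula. Each jump of $E$ is the corresponding difference for
shorter permutations, so $E$ is constant by induction. On the other hand,
moving the sentinel from the bottom of the alphabet to the top multiplies $E$
by $x^Nt$, where $N$ is the total length. Hence $E=0$.
Section~\ref{s:sentinel} carries this out, and Section~\ref{s:proofs} deduces
the theorem by comparing monomials.

Splitting shuffles according to an end letter is standard. Its interaction with
descents was studied by Novelli and Thibon~\cite[\S 4.2]{NT08} and by
Grinberg~\cite{Gri18}. Our induction is a discrete analogue of the familiar
proof of the shuffle relation for iterated integrals~\cite{Ree58}, in which one
differentiates with respect to an endpoint; the factor $x^Nt$ takes the place
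of the initial condition. We are not aware of an earlier use of this argument
for descents.

\paragraph{Applications.}
We also recover the form of the theorem used for computing zeta functions
(Theorem~\ref{thm:config}). Section~\ref{s:zeta}, on which nothing else depends,
records that the same induction allows each letter its own weight and applies
this to direct sums of full matrix modules.

\section{Hadamard products and coloured permutations}

In this section, we fix notation, following \cite{CMR}, and state the results
to be proved.

\subsection{Coloured permutations}

\paragraph{Colours and descents.}
Fix $r\ge 1$. A \textbf{coloured integer} $\sigma^\gamma$ consists of a
\textbf{symbol} $\sigma\in\{1,2,\dotsc\}$ and a \textbf{colour}
$\gamma\in\{0,\dotsc,r-1\}$. Coloured integers are ordered by
\[
  1^{r-1}<2^{r-1}<\dotsb<1^1<2^1<\dotsb<1^0<2^0<\dotsb.
\]
A \textbf{coloured permutation} of length $\abs{\bm a}=n\ge 0$ is a string
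$\bm a=\sigma_1^{\gamma_1}\dotsb\sigma_n^{\gamma_n}$ with distinct symbols. Its
\textbf{descent set} $\Des(\bm a)$ consists of those $i\in\{1,\dotsc,n-1\}$ with
$\sigma_i^{\gamma_i}>\sigma_{i+1}^{\gamma_{i+1}}$, together with $0$ if $n\ge1$
and $\gamma_1\ne0$. Put
\[
  \des(\bm a)=\abs{\Des(\bm a)},\qquad
  \comaj(\bm a)=\sum_{i\in\Des(\bm a)}(n-i).
\]
Let $\bcol(\bm a)=(c_0,\dotsc,c_{r-1})$, where $c_j$ counts the entries of
colour $j$. Throughout, we abbreviate
\[
  \st=(\des,\comaj,\bcol).
\]
Since $\abs{\bm a}=c_0+\dotsb+c_{r-1}$, the value $\st(\bm a)$ determines the
length of $\bm a$.

\paragraph{Shuffles.}
Two coloured permutations $\bm a$ and $\bm b$ are \textbf{disjoint} if they
share no symbol. In that case, $\bm a\shuffle\bm b$ denotes the set of their
\textbf{shuffles}, the strings obtained by interleaving $\bm a$ and $\bm b$. To
say that $\st$ is \textbf{shuffle compatible} means that the multiset
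$\{\!\{\st(\bm c):\bm c\in\bm a\shuffle\bm b\}\!\}$ is determined by
$\st(\bm a)$ and $\st(\bm b)$. Granted this, let $[\bm a]$ be the class of
coloured permutations on which $\st$ takes the value $\st(\bm a)$. The
\textbf{shuffle algebra} $\mathcal A^{(r)}_{\st}$ is the $\QQ$-vector space with
these classes as a basis and with product
$[\bm a][\bm b]=\sum_{\bm c\in\bm a\shuffle\bm b}[\bm c]$. Here $\bm a$ and
$\bm b$ are disjoint representatives, which can be found by shifting symbols.

\subsection{From shuffles to Hadamard products}

For a commutative ring $K$, the \textbf{Hadamard product} on
$K\llbracket t\rrbracket$ is given by
$\bigl(\sum a_kt^k\bigr)*\bigl(\sum b_kt^k\bigr)=\sum a_kb_kt^k$. It makes
$K\llbracket t\rrbracket$ a commutative $K$-algebra
$K\llbracket t*\rrbracket$ with identity $1/(1-t)$. Juxtaposition and fractions
of series always refer to the ordinary product. Directly from the definition,
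\begin{equation}\label{eq:shift}
  (tA)*(tB)=t(A*B).
\end{equation}
Let $x$ and $\bm p=(p_0,\dotsc,p_{r-1})$ be variables, write
$\bm p^{(c_0,\dotsc,c_{r-1})}=p_0^{c_0}\dotsb p_{r-1}^{c_{r-1}}$, and set
\[
  h(\bm a)=\frac{\bm p^{\bcol(\bm a)}\,x^{\comaj(\bm a)}\,t^{\des(\bm a)}}
  {(1-t)(1-xt)\dotsb(1-x^{\abs{\bm a}}t)}\in\QQ[\bm p,x]\llbracket t\rrbracket.
\]

\begin{thm}[{\cite[Thm~4.2]{CMR}}]\label{thm:main}
  \quad
  \begin{enumerate}[(i)]
    \item The statistic $\st=(\des,\comaj,\bcol)$ is shuffle compatible.
    \item The rule $[\bm a]\mapsto h(\bm a)$ defines an injective $\QQ$-algebra
      homomorphism
      $H\colon\mathcal A^{(r)}_{\st}\to\QQ[\bm p,x]\llbracket t*\rrbracket$.
  \end{enumerate}
\end{thm}

\begin{ex}
  The shuffles of $1^1$ and $2^0$ are $1^12^0$ and $2^01^1$, with descent sets
  $\{0\}$ and $\{1\}$. Accordingly,
  \[
    \frac{p_1xt}{(1-t)(1-xt)}*\frac{p_0}{(1-t)(1-xt)}
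    =\frac{p_0p_1(x^2t+xt)}{(1-t)(1-xt)(1-x^2t)}.
  \]
\end{ex}

\subsection{Labelled coloured configurations}

A \textbf{labelled coloured configuration} $(f,\alpha)$ consists of a finite
formal sum $f=\sum f_{\bm a}\bm a$ of coloured permutations (for any $r$) with
non-negative integer coefficients, and a label $\alpha(j)\in\{\pm X^k:k\in\ZZ\}$
for each colour $j$. We require $\alpha(j)=1$ if $j=0$ or if $j$ does not occur
in $f$. For $\ve\in\ZZ$, let $W^\ve_{f,\alpha}\in\QQ(X)\llbracket Y\rrbracket$ be
the result of substituting $p_j\gets\alpha(j)$, $x\gets X^\ve$, and $t\gets Y$
in $\sum f_{\bm a}h(\bm a)$.

Call $(f,\alpha)$ and $(g,\beta)$ \textbf{coherent} if $f$ and $g$ share no
symbol and $\alpha$ and $\beta$ agree on the colours occurring in both. Then
$\alpha\cup\beta$ denotes the labelling which agrees with $\alpha$ on the
colours of $f$, agrees with $\beta$ on those of $g$, and is $1$ elsewhere. We
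put $f\shuffle g=\sum_{\bm a,\bm b}f_{\bm a}g_{\bm b}
\sum_{\bm c\in\bm a\shuffle\bm b}\bm c$.

\begin{thm}[{\cite[Thm~2.2]{CMR}}]\label{thm:config}
  If $(f,\alpha)$ and $(g,\beta)$ are coherent and $\ve\in\ZZ$, then
  \[
    W^\ve_{f,\alpha}*W^\ve_{g,\beta}=W^\ve_{f\shuffle g,\,\alpha\cup\beta},
  \]
  the Hadamard product being taken in $Y$.
\end{thm}

Both theorems are proved in Section~\ref{s:proofs}.

\section{Descents relative to a sentinel}\label{s:sentinel}

By a \textbf{word}, we mean a string $w=w_1\dotsb w_n$ of $n=\abs w\ge0$ distinct
integers. If $n\ge1$, write $w'=w_2\dotsb w_n$. Given any $z\in\ZZ$, the
\textbf{sentinel}, put $w_0=z$ and define
\[
  \Des_z(w)=\{i: 0\le i<n,\ w_i>w_{i+1}\},\qquad
  R_z(w)=\frac{\prod_{i\in\Des_z(w)}(x^{n-i}t)}{(1-t)(1-xt)\dotsb(1-x^nt)}.
\]
The sentinel is allowed to equal a letter of $w$.

\begin{lem}\label{lem:jump}
  Let $w$ be a word of length $n\ge1$.
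  \begin{enumerate}[(i)]
    \item If $y\le w_1<z$, then $R_z(w)=x^nt\,R_y(w)$.
    \item The difference $R_z(w)-R_{z+1}(w)$ is $R_z(w')$ if $z=w_1$, and it is
      zero otherwise.
  \end{enumerate}
\end{lem}

\begin{proof}
  The sentinel only decides whether $0$ is a descent, and a descent at $0$
  contributes the factor $x^nt$. This gives (i), as well as (ii) for
  $z\ne w_1$. For $z=w_1$, the difference in (ii) is $(1-x^nt)R_z(w)$ by (i).
  In this case, $0\notin\Des_z(w)$ and $\Des_z(w')=\{i-1:i\in\Des_z(w)\}$. As
  $(n-1)-(i-1)=n-i$, the fractions $R_z(w)$ and $R_z(w')$ have the same
  numerator. Their denominators differ by the factor $1-x^nt$.
\end{proof}

\begin{pro}\label{pro:key}
  If the words $u$ and $v$ have no letter in common, then for every $z\in\ZZ$,
  \[
    R_z(u)*R_z(v)=\sum_{w\in u\shuffle v}R_z(w).
  \]
\end{pro}

\begin{proof}
  Let $E_z(u,v)$ be the left-hand side minus the right-hand side. We show that
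  it vanishes for all $z$ by induction on $N=\abs u+\abs v$. The empty word
  gives the identity $1/(1-t)$, so we may assume that $u$ and $v$ are non-empty.
  The shuffles of $u$ and $v$ are then the words $u_1w$ with
  $w\in u'\shuffle v$ and the words $v_1w$ with $w\in u\shuffle v'$. Since
  $u_1\ne v_1$, at most one of $R_z(u)$ and $R_z(v)$ changes when $z$ is
  increased by one. Lemma~\ref{lem:jump}(ii) therefore gives
  \[
    E_z(u,v)-E_{z+1}(u,v)=
    \begin{cases}
      E_z(u',v), & \text{if } z=u_1,\\
      E_z(u,v'), & \text{if } z=v_1,\\
      0,         & \text{otherwise.}
    \end{cases}
  \]
  By induction, this is always zero. Thus $E:=E_z(u,v)$ does not depend on $z$.

  Now replace a sentinel below both $u_1$ and $v_1$ by one above both. By
  Lemma~\ref{lem:jump}(i), the series of each shuffle is multiplied by $x^Nt$,
  while those of $u$ and $v$ are multiplied by $x^{\abs u}t$ and $x^{\abs v}t$.
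  By \eqref{eq:shift}, their Hadamard product is multiplied by $x^Nt$ too.
  Hence $E=x^Nt\,E$. As $1-x^Nt$ is invertible, $E=0$.
\end{proof}

\section{Coloured shuffle compatibility}\label{s:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\bm a$ and $\bm b$ be disjoint coloured permutations, and let $M$ be an
integer exceeding all their symbols. Replace each entry $\sigma^\gamma$ by the
integer $\sigma-\gamma M$. This replacement is strictly increasing, and its
result is negative precisely when $\gamma\ne0$. If $\bm c$ is $\bm a$, $\bm b$,
or one of their shuffles, the resulting word $w$ therefore satisfies
$\Des(\bm c)=\Des_0(w)$, so that $h(\bm c)=\bm p^{\bcol(\bm c)}R_0(w)$. Every
shuffle has colour vector $\bcol(\bm a)+\bcol(\bm b)$, and so
Proposition~\ref{pro:key} with $z=0$ yields
\begin{equation}\label{eq:product}
  h(\bm a)*h(\bm b)=\sum_{\bm c\in\bm a\shuffle\bm b}h(\bm c).
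\end{equation}

The series $h(\bm a)$ depends only on $s=\st(\bm a)$; call it $h_s$. The $h_s$
are linearly independent over $\QQ$. Indeed, in a linear relation among them,
extract the coefficient of a fixed monomial in $\bm p$. The terms which remain
have the same colour vector, hence the same length and the same denominator.
Clearing this denominator leaves a relation among distinct monomials
$x^{\comaj}t^{\des}$, which must be trivial.

By \eqref{eq:product}, the number of $\bm c\in\bm a\shuffle\bm b$ with
$\st(\bm c)=s$ is thus the coefficient of $h_s$ in the unique expansion of
$h_{\st(\bm a)}*h_{\st(\bm b)}$. This proves (i). The linear map $H$ is
injective by linear independence and multiplicative by \eqref{eq:product}. It
sends the class of the empty permutation to the identity $1/(1-t)$. This proves
(ii). \qed

\subsection{Proof of Theorem~\ref{thm:config}}

Take $r$ larger than all colours in $f$ and $g$. Multiply \eqref{eq:product} by
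$f_{\bm a}g_{\bm b}$, sum over $\bm a$ and $\bm b$, and substitute
$p_j\gets(\alpha\cup\beta)(j)$, $x\gets X^\ve$, and $t\gets Y$. This applies a
ring homomorphism to each coefficient and so respects Hadamard products. By
coherence, the result is the required identity. \qed

\section{An application to zeta functions}\label{s:zeta}

\paragraph{Weighted letters.}
Give each integer $\ell$ its own variable $x_\ell$. For a word $w$ of length
$n$ and $0\le i\le n$, put $x_{w,i}=x_{w_{i+1}}\dotsb x_{w_n}$, and redefine
\[
  R_z(w)=\frac{\prod_{i\in\Des_z(w)}(x_{w,i}\,t)}{\prod_{i=0}^n(1-x_{w,i}\,t)}.
\]
Multivariate series of this kind are familiar from \cite{Sta72}. Since
$x_{w',i-1}=x_{w,i}$, Lemma~\ref{lem:jump} holds with $x_{w,0}$ in place of
$x^n$. Since $x_{w,0}=x_{u,0}\,x_{v,0}$ for all $w\in u\shuffle v$, the proof of
Proposition~\ref{pro:key} applies with $x_{u,0}\,x_{v,0}$ in place of $x^N$.
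That proposition thus holds for the weighted series.

\paragraph{Full matrix modules.}
Let $\mathfrak O$ be a compact discrete valuation ring with maximal ideal
$\mathfrak P$ and residue field of size $q$. For a module
$L\subseteq\Mat_{d\times e}(\mathfrak O)$, the coefficient of $Y^k$ in the
\textbf{ask zeta function} $\mathsf Z^{\ask}_L(Y)$ is the average size of the
kernel on $(\mathfrak O/\mathfrak P^k)^d$ of a matrix in the reduction of $L$
modulo $\mathfrak P^k$. We quote two facts from
\cite[Prop.~1.5 and \S 3.4]{Ros18}: block diagonal sums of modules correspond to
Hadamard products, and
\[
  \mathsf Z^{\ask}_{\Mat_{d\times e}(\mathfrak O)}(Y)
  =\frac{1-q^{-e}Y}{(1-Y)(1-q^{d-e}Y)}.
\]
Let $\mathrm B_n$ be the set of words $w$ for which
$\abs{w_1}\dotsb\abs{w_n}$ is a permutation of $\{1,\dotsc,n\}$.

\begin{cor}\label{cor:ask}
  Let $L=\Mat_{d_1\times e_1}(\mathfrak O)\oplus\dotsb\oplus
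  \Mat_{d_n\times e_n}(\mathfrak O)$. For $w\in\mathrm B_n$, write
  $\delta_i(w)=\sum_{j=i+1}^n(d_{\abs{w_j}}-e_{\abs{w_j}})$. Then
  \[
    \mathsf Z^{\ask}_L(Y)=\sum_{w\in\mathrm B_n}\,
    \Bigl(\prod_{j:\,w_j<0}\bigl(-q^{-d_{\abs{w_j}}}\bigr)\Bigr)
    \frac{\prod_{i\in\Des_0(w)}(q^{\delta_i(w)}Y)}
         {\prod_{i=0}^n(1-q^{\delta_i(w)}Y)}.
  \]
\end{cor}

\begin{proof}
  Substitute $x_{\pm j}\gets q^{d_j-e_j}$ and $t\gets Y$. The ask zeta function
  of the $j$th summand is then $R_0(j)-q^{-d_j}R_0(-j)$. Multiply these $n$
  series using the weighted form of Proposition~\ref{pro:key}. Each element of
  $\mathrm B_n$ arises exactly once, as a shuffle of one-letter words
  $\pm1,\dotsc,\pm n$.
\end{proof}

When $d_j-e_j$ does not depend on $j$, all denominators agree and we recover
\cite[Cor.~5.11]{CMR}. In general, Corollary~\ref{cor:ask} is a sum of fractions
with different denominators, as is the earlier formula \cite[Cor.~5.15]{RV24}.
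It does not supply the single quotient sought in \cite[Remark~5.12]{CMR}.

\end{document}
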